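\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title{A short proof of the characterization of Doob randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point is Doob random if every nonnegative computable martingale converges there. Kjos-Hanssen, Nguyen and Rute characterized such points, among bit arrays and among Schnorr random Brownian paths, in terms of computable randomness. They showed that the notion is strictly weaker than computable randomness and incomparable with Schnorr randomness. We give a short proof of these results. It uses neither computable hitting times nor any form of van Lambalgen's theorem. We also prove their conjecture that some point is Doob random and Schnorr random without being eventually computably uniformly random.
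\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The fortune of a gambler who plays a fair game without borrowing is a nonnegative martingale. By Doob's theorem, it settles down to a finite limit with probability one. There are only countably many computable strategies, so almost every outcome of the game makes all of them settle down, and one can ask which outcomes these are.

If the game reveals one coin toss per round, they are Schnorr's computably random sequences \cite[Theorem 7.1.3]{DH}. Kjos-Hanssen, Nguyen and Rute \cite{KNR} asked the question for a gambler who watches a Brownian path, and called the resulting paths \emph{Doob random}. A unit of time now reveals infinitely many bits, so they also studied a game that reveals one whole row of an infinite bit array per round. Their main result has three parts.
\begin{itemize}
\item An array is Doob random exactly when, however we computably select a finite initial segment of each row, the selected bits are computably random uniformly relative to the others \cite[Theorem 5.8]{KNR}.
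\item A Schnorr random Brownian path is Doob random exactly when the array that codes it is \cite[Lemma 6.11]{KNR}.
\item In both spaces, Doob randomness is strictly weaker than computable randomness and incomparable with Schnorr randomness. An intermediate notion, e.c.u.\ randomness, refines this comparison \cite[Theorems 5.13--5.15, 6.12, 6.13]{KNR}.
\end{itemize}
We prove all three parts without using any result of \cite{KNR}. Three observations make the proof short.

First, a bet can be made fair by dividing it by its conditional expectation. The resulting martingale is automatically positive, so the errors of an approximation have to be controlled only at the one point under study. This serves both for rounding to rational values and for passing between arrays and paths.

Second, the notions of computable, uniformly relative, e.c.u.\ and Doob randomness for arrays differ only in the schedule on which the bits are revealed. One averaging lemma compares schedules. It replaces the martingales with limit stages in \cite{KNR}, as well as the appeals to permutation invariance and to van Lambalgen's theorem for computable randomness.

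Third, the gambler never has to trade in continuous time. It is enough to pay her, at the end of each unit interval, a bounded reward for an upcrossing inside that interval. Doob's upcrossing inequality says that this reward is affordable. This removes the almost everywhere computable hitting times of \cite{KNR} and the choice of levels that they require.

The tools have well-known sources. The normalization is the discrete multiplicative Doob decomposition (compare It\^o and Watanabe \cite{IW}), used under the drift condition of Robbins and Siegmund \cite{RS}. Averaging a martingale that keeps savings is the method of Buhrman et al.\ \cite{BMRSS}; see also \cite[Section 3.2]{BHKM}. It appears in \cite{KNR} too, as does the idea of reading the selected segments off a rational-valued martingale. For $L^1$ approximation at Schnorr random points, see \cite{Miyabe,PRS}.

Our counterexamples plant predictable bits too sparsely for a Schnorr test to notice. This idea underlies the separation of Schnorr and computable randomness by Wang \cite{Wang} and by Nies, Stephan and Terwijn \cite{NST}. Three of our four patterns follow examples in \cite{KNR}. The remaining one proves \cite[Conjecture 5.16]{KNR}, which to our knowledge had remained open.

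Section~\ref{sec:background} fixes definitions and lists the standard facts we quote. Section~\ref{sec:fair} contains the normalization. Section~\ref{sec:arrays} treats arrays: the characterization is Theorem~\ref{thm:char} and the comparisons are Theorem~\ref{thm:compare}. Section~\ref{sec:paths} carries both to Brownian motion, in Theorems~\ref{thm:pathchar} and~\ref{thm:pathcompare}.

\section{Background}\label{sec:background}

We work in two computable probability spaces. The first is the space $2^{\N\times\N}$ of \emph{arrays}, with the fair-coin measure. For $C\subseteq\N\times\N$, let $\omega_C$ be the restriction of $\omega$ to $C$. Let $\E_CF$ be the function obtained from $F$ by holding the bits in $C$ fixed and integrating out the rest. By Fubini's theorem, $\E_C\E_D=\E_{C\cap D}$. We write $R_n=\{0,\dots,n-1\}\times\N$ for the first $n$ rows, $\F_n$ for the $\sigma$-algebra of their bits, and $\E_n=\E_{R_n}$.

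The second is the space $\Omega$ of continuous \emph{paths} $W\colon[0,\infty)\to\mathbb R$ with $W_0=0$, with Wiener measure. Here $\F_t$ is generated by the restriction $W_{\le t}$ to $[0,t]$, and
\[
\E_tF(W)=\int F(W_{\le t}\cat W')\,d\P(W'),
\]
where $W_{\le t}\cat W'$ follows $W$ until time $t$ and then uses the increments of $W'$. In both spaces, $\E_tF$ is a version of $\E(F\mid\F_t)$. For bounded Borel $F$ and $s\le t$, the identity $\E_s\E_tF=\E_sF$ holds at every point.

A \emph{martingale} is an adapted integrable process with $\E_sM_t=M_s$ almost surely for $s\le t$. A \emph{supermartingale} has $\le$ in place of $=$. A process is \emph{computable} if $(t,x)\mapsto M_t(x)$ is. It \emph{diverges} at $x$ if $M_t(x)$ has no finite limit as $t\to\infty$.

\begin{df}[\cite{KNR}]
An array or a path is \emph{Doob random} if no nonnegative computable martingale diverges at it. Time runs over $\N$ for arrays and over $[0,\infty)$ for paths.
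\end{df}

A \emph{bit martingale} is a nonnegative function $d$ on binary strings with $2d(\sigma)=d(\sigma0)+d(\sigma1)$. A \emph{uniform test} is a family $(d^\gamma)_{\gamma\in2^\N}$ of bit martingales for which $(\gamma,\sigma)\mapsto d^\gamma(\sigma)$ is total computable. A sequence $\alpha$ is \emph{computably random uniformly relative to} $\beta$ if, for every uniform test, $d^\beta$ is bounded along $\alpha$ \cite{MR}. With no oracle, this is \emph{computable randomness}, which implies Schnorr randomness. These definitions apply to a decidable set of positions of an array by listing the positions computably. An array is \emph{e.c.u.\ random} (eventually computably uniformly random) if for some $n$ its bits outside $R_n$ are computably random uniformly relative to $\omega_{R_n}$.

A function is \emph{a.e.\ computable} if it is computable on a $\Pi^0_2$ set of measure one. Such a set contains every Schnorr random point. A nonnegative a.e.\ computable function agrees on its domain with a lower semicomputable one, so the usual results on integrals and integral tests apply to it. We use the following standard facts.
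\begin{enumerate}
\item[(F1)] The expectation of a bounded a.e.\ computable function is computable from the function and a bound \cite[Section 4.3]{HR}. If $F$ is computable with a given bound, then $(t,x)\mapsto\E_tF(x)$ is computable, uniformly in these data. On arrays a bound can always be computed, by compactness.
\item[(F2)] If the functions $T_n\ge0$ are uniformly a.e.\ computable and $\sum_n\E T_n$ is a finite computable real, then $\sum_nT_n(x)<\infty$ for every Schnorr random $x$ \cite{Miyabe}; see also \cite[Section 3]{Rute}.
\item[(F3)] An array is Schnorr random if and only if it lies in only finitely many members of each computable sequence of clopen sets $V_n$ with $\P(V_n)\le2^{-n}$ \cite[Lemma 1.5.9]{Bienvenu}.
\item[(F4)] If $U$ counts the upcrossings of $[a,b]$ by a martingale $M_0,\dots,M_r$, then $(b-a)\E U\le\E(M_r-a)^+-\E(M_0-a)^+$ \cite[Theorem 5.2.7]{Durrett}.
\end{enumerate}

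\section{Martingales from nearly fair bets}\label{sec:fair}

In this section time is discrete and either space is allowed. On arrays, $\E_n$ may also stand for $\E_{C_n}$, where $C_0\subseteq C_1\subseteq\cdots$.

\begin{lem}\label{lem:fair}
Let $(X_n)$ be an adapted sequence of bounded Borel functions with $X_n\ge1$. Define
\[
L_0=X_0,\qquad L_{n+1}=L_n\,\frac{X_{n+1}}{\E_nX_{n+1}}.
\]
Then $L$ is adapted, $0<L_n\le X_0\cdots X_n$, and $\E_nL_{n+1}=L_n$ everywhere. If $X$ diverges at $x$ and
\[
\sum_n(\E_nX_{n+1}-X_n)^+(x)<\infty,
\]
then $L$ diverges at $x$.
\end{lem}

\begin{proof}
The first assertions are immediate from the recursion, which also gives
\[
X_n=L_n\prod_{i<n}\frac{\E_iX_{i+1}}{X_i}.
\]
Since $X_i\ge1$, the logarithm of the $i$th factor is at most $(\E_iX_{i+1}-X_i)^+$. So at $x$ the positive parts of the logarithms are summable, and the product has a finite limit, possibly $0$. If $L$ converged at $x$, so would $X$.
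\end{proof}

\section{Doob random arrays of bits}\label{sec:arrays}

\subsection{Randomness via schedules}

\begin{df}
A \emph{schedule} is a uniformly decidable sequence $C_0\subseteq C_1\subseteq\cdots$ with union $\N\times\N$. A \emph{$C$-martingale} is a computable sequence of nonnegative functions $M_k$ on arrays such that $\E_{C_k}M_{k+1}=M_k$. In particular, $M_k$ depends only on the bits in $C_k$. An array is \emph{$C$-random} if no $C$-martingale diverges at it.
\end{df}

By continuity, it does not matter whether the identity is required everywhere or almost surely. Thus Doob randomness is $R$-randomness for the schedule $R=(R_n)$.

Call a sequence of functions \emph{finitary} if its $k$th term is rational-valued and given by a finite table on finitely many bits, with the table computable from $k$. Finitary sequences are closed under arithmetic, case distinctions and the operators $\E_{C_k}$. By effective compactness, every computable function on arrays can be effectively approximated by such tables in the supremum norm.

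\begin{lem}\label{lem:save}
If $\omega$ is not $C$-random, then there are a finitary $C$-martingale $N$ and a finitary sequence $0\le S_0\le S_1\le\cdots$ such that $S_k\le N_k$ everywhere and $S_k(\omega)\to\infty$.
\end{lem}

\begin{proof}
Let the $C$-martingale $M$ diverge at $\omega$. Choose a finitary $X$ with $\|X_k-(M_k+2)\|_\infty\le2^{-k}$. Replacing $X_k$ by $\E_{C_k}X_k$ makes it adapted and preserves this bound. Then $X_k\ge1$, $X$ diverges at $\omega$, and $|\E_{C_k}X_{k+1}-X_k|\le2^{1-k}$. Lemma~\ref{lem:fair} gives a positive finitary $C$-martingale $L$ that diverges at $\omega$.

If $L_k(\omega)$ is unbounded, put $a=\infty$ and $q=2$. Otherwise choose rationals $a$ and $q>1$ with
\[
\liminf_kL_k(\omega)<a<qa<\limsup_kL_k(\omega).
\]
Regard $L$ as a share price, and start with one dollar. Whenever we hold no shares and the price is below $a$, we spend the dollar on shares. As soon as they are worth at least $q$, we sell them, keep one dollar for the next purchase, and put the rest in the bank. Let $S_k$ be the bank balance and $N_k$ our total wealth at time $k$. Clearly $S_k\le N_k$.

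The number $H_k$ of shares held after trading at time $k$ is computed from the rationals $L_0,\dots,L_k$, and $N_{k+1}=N_k+H_k(L_{k+1}-L_k)$. So $S$ and $N$ are finitary and $N$ is a $C$-martingale. By the choice of $a$ and $q$, there are infinitely many sales at $\omega$. Each adds at least $q-1$ to the bank.
\end{proof}

Write $D\preceq C$ if there is a computable $\ell$ with $D_m\subseteq C_{\ell(m)}$ for all $m$.

\begin{lem}\label{lem:average}
If $D\preceq C$, then every $D$-random array is $C$-random.
\end{lem}

\begin{proof}
We may take $\ell$ strictly increasing. Suppose that $\omega$ is not $C$-random, take $N$ and $S$ from Lemma~\ref{lem:save}, and put $M_m=\E_{D_m}N_{\ell(m)}$. This is a $D$-martingale, because
\[
\E_{D_m}M_{m+1}=\E_{D_m}N_{\ell(m+1)}=\E_{D_m}\E_{C_{\ell(m)}}N_{\ell(m+1)}=\E_{D_m}N_{\ell(m)}=M_m.
\]
Fix $j$. For all large $m$, we have $\ell(m)\ge j$, and $D_m$ contains the finitely many positions on which $S_j$ depends. Then $M_m\ge\E_{D_m}S_j=S_j$. Since $j$ is arbitrary, $M_m(\omega)\to\infty$.
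\end{proof}

\subsection{Doob randomness via uniform relativization}

Let $A\subseteq\N\times\N$ be decidable with infinite complement $A^c$, listed computably without repetition as $b_0,b_1,\dots$. Define the schedule $[A]$ by
\[
[A]_k=A\cup\{b_0,\dots,b_{k-1}\}.
\]
The $[A]$-martingales are precisely the processes $d^{\omega_A}(\omega_{b_0}\cdots\omega_{b_{k-1}})$ given by uniform tests. By Lemma~\ref{lem:save}, if one of them diverges at $\omega$, then one of them is unbounded there. Hence
\[
\omega\text{ is $[A]$-random}\iff\omega_{A^c}\text{ is computably random uniformly relative to }\omega_A.
\]
By Lemma~\ref{lem:average}, the choice of listing is immaterial. In particular, computably random means $[\varnothing]$-random, and e.c.u.\ random means $[R_n]$-random for some $n$.

For $f\colon\N\to\N$, let $B_f=\{(m,n):n<f(m)\}$ be the set of positions below $f$, and let $A_f$ be its complement.\footnote{The two inequalities are interchanged in the display of \cite[Definition 5.6]{KNR}. We use the meaning that the proofs there require.} When $B_f$ is finite, the condition on $f$ in the next theorem is regarded as vacuous.

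\begin{thm}\label{thm:char}
The following are equivalent for an array $\omega$.
\begin{enumerate}
\item $\omega$ is Doob random.
\item For each computable $f$, the sequence $\omega_{B_f}$ is computably random uniformly relative to $\omega_{A_f}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (2): The set $R_m\cap B_f$ is finite and can be listed from $m$. So $R\preceq[A_f]$, and Lemma~\ref{lem:average} applies.

(2) $\Rightarrow$ (1): Suppose that $\omega$ is not Doob random. Lemma~\ref{lem:save} gives a finitary $R$-martingale $N$ with $N_m(\omega)\to\infty$. Choose a computable $f\ge1$ such that the table of $N_{m+1}$ mentions no position $(m,n)$ with $n\ge f(m)$. Put $C_m=A_f\cup R_m$. Every position on which $N_{m+1}$ depends lies either in $R_m$ or outside $C_m$. Therefore
\[
\E_{C_m}N_{m+1}=\E_{R_m}N_{m+1}=N_m.
\]
So $N$ is a $C$-martingale, and $\omega$ is not $C$-random. Since $[A_f]\preceq C$, Lemma~\ref{lem:average} shows that $\omega$ is not $[A_f]$-random.
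\end{proof}

\subsection{Comparison with Schnorr and computable randomness}

All our examples are obtained by setting some bits to $0$ and tossing a coin for the others. The first lemma supplies the positions.

\begin{lem}\label{lem:sparse}
There is a strictly increasing $p\colon\N\to\N$ that eventually dominates every computable function, and such that no $\alpha\in2^\N$ with $\alpha_{p(j)}=0$ for all large $j$ is computably random.
\end{lem}

\begin{proof}
Let $e_0,e_1,\dots$ computably enumerate, without repetition, a noncomputable set of positive integers. Cut $\N$ into consecutive intervals $I_k$ of length $e_k$. Since $\sum_k2^{-e_k}\le1$, a gambler with one dollar can afford, for every $k$, to stake $2^{-e_k}$ on all bits in $I_k$ being $0$, letting the stake ride through the interval. Each success pays a dollar. So a sequence that vanishes on infinitely many $I_k$ is not computably random.

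For any computable $h$, there are infinitely many $k$ with $k>h(e_k)$; otherwise the enumerated set would be decidable. List the total computable functions, noneffectively, as $h_0,h_1,\dots$. Choose $k_0<k_1<\cdots$ so that
\[
k_i>\max\{h_s(j):s\le i,\ j\le e_{k_0}+\dots+e_{k_i}\}.
\]
This is possible because, once the earlier choices are fixed, the right side is a computable function of $e_{k_i}$. Let $p$ list $\bigcup_iI_{k_i}$ in increasing order. If $p(j)\in I_{k_i}$, then $j<e_{k_0}+\dots+e_{k_i}$, and so $p(j)\ge k_i>h_s(j)$ for all $s\le i$.
\end{proof}

Fix such a $p$. For $Z\subseteq\N\times\N$, let $\P_Z$ be the measure under which the bits in $Z$ are $0$ and the others are independent fair coins.

\begin{lem}\label{lem:plant}
Let $Z\subseteq\N\times\N$.
\begin{enumerate}
\item If $A$ is decidable and coinfinite and $Z\setminus A$ is finite, then $\P_Z$-almost every array is $[A]$-random.
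\item If $|Z\cap[0,p(r))^2|\le r^2$ for all $r$, then $\P_Z$-almost every array is Schnorr random.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Given $\omega_A$, the law of $\omega_{A^c}$ is the fair-coin measure conditioned on finitely many bits. Each of the countably many uniform tests is therefore almost surely bounded.

(2): Take $(V_n)$ as in (F3). There is a nondecreasing computable $h$ such that $V_n$ depends only on the bits in $[0,h(n))^2$. Put $r=\lfloor\sqrt{n/2}\rfloor$. For large $n$ we have $h(n)\le h(2(r+1)^2)\le p(r)$, so at most $r^2\le n/2$ of those bits lie in $Z$. Hence $\P_Z(V_n)\le2^{n/2}\,\P(V_n)\le2^{-n/2}$. Apply the Borel--Cantelli lemma to each of the countably many sequences $(V_n)$.
\end{proof}

\begin{thm}\label{thm:compare}
Consider these properties of an array:
\begin{enumerate}
\item computably random;
\item e.c.u.\ random and Schnorr random;
\item Doob random and Schnorr random;
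\item Schnorr random.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, and no implication reverses. Moreover, every e.c.u.\ random array is Doob random, and some e.c.u.\ random array is not Schnorr random.

In particular, the implications from computable to e.c.u.\ to Doob randomness are strict, and neither of Doob and Schnorr randomness implies the other.
\end{thm}

\begin{proof}
All the implications follow from Lemma~\ref{lem:average}, since $[\varnothing]\preceq[R_n]\preceq R$ and computable randomness implies Schnorr randomness.

For the separations, note that row $n$ of an $[R_n]$-random array is computably random: list the complement of $R_n$ so that this row appears in its natural order, and bet only on it. Let $K$ be the range of $p$. The next three sets $Z$ satisfy Lemma~\ref{lem:plant}(2). In each case we take a $\P_Z$-typical array $\omega$, which is therefore Schnorr random.

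(2) $\not\Rightarrow$ (1): Let $Z=\{0\}\times K$. By Lemma~\ref{lem:plant}(1), $\omega$ is $[R_1]$-random. By Lemma~\ref{lem:sparse}, row $0$ is not computably random, so neither is $\omega$.

(3) $\not\Rightarrow$ (2): Let $Z=\{(m,p(j)):m\le j\}$. By Lemma~\ref{lem:sparse}, no row is computably random, so $\omega$ is not e.c.u.\ random. For computable $f$, row $m$ meets $Z\cap B_f$ only if $p(m)<f(m)$. Thus $Z\cap B_f$ is finite. By Lemma~\ref{lem:plant}(1) and Theorem~\ref{thm:char}, $\omega$ is Doob random.

(4) $\not\Rightarrow$ (3): Let $Z=K\times\{0\}$. By Lemma~\ref{lem:sparse}, some computable bit martingale $d$ is unbounded along column $0$. Then $M_n(\xi)=d(\xi_{0,0}\cdots\xi_{n-1,0})$ is an $R$-martingale that diverges at $\omega$.

Finally, let $Z=R_1$. A $\P_Z$-typical array is $[R_1]$-random by Lemma~\ref{lem:plant}(1). It is not Schnorr random, since its first row is zero.
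\end{proof}

The separation (3) $\not\Rightarrow$ (2) is Conjecture 5.16 of \cite{KNR}.

\section{Doob random Brownian paths}\label{sec:paths}

\subsection{Doob randomness via integer times}

On either space, call $(Y_n)_{n\in\N}$ a \emph{Doob test} if it is a nonnegative supermartingale for $(\F_n)$, the functions $Y_n$ are uniformly a.e.\ computable, and the reals $\E Y_n$ are uniformly computable.

\begin{lem}\label{lem:integer}
If an array or a path is not Doob random, then some Doob test diverges at it.
\end{lem}

\begin{proof}
A nonnegative computable martingale $M$, restricted to integer times, is a Doob test, since $\E M_n$ equals the computable constant $M_0$. So we need only treat a path $W$ at which $M$ diverges while $M_n(W)$ tends to a finite limit $c$ along the integers.

Either $\limsup_tM_t(W)>c$ or $\liminf_tM_t(W)<c$. Choose rationals $0<a<b$ strictly between $c$ and the $\limsup$ in the first case, or between the $\liminf$ and $c$ in the second. Define
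\[
u_n=\max_{n\le s\le t\le n+1}\min\{1,\ (a-M_s)^+,\ (M_t-b)^+\}.
\]
These functions are uniformly computable, being maxima over compact triangles, and $u_n$ is $\F_{n+1}$-measurable. Moreover, $u_n(W)\not\to0$. To see this, take $s=n$ in the first case and $t=n+1$ in the second.

We have $0\le u_n\le1$. If $u_n>0$, then $M$ upcrosses $[a,b]$ along every sufficiently fine dyadic grid in $[n,n+1]$. Apply (F4) on these grids, conditionally on $\F_n$, and use monotone convergence. Almost surely,
\begin{align*}
(b-a)\,\E_nu_n&\le\E_n(M_{n+1}-a)^+-(M_n-a)^+\\
&=\min(M_n,a)-\E_n\min(M_{n+1},a),
\end{align*}
where the equality uses $(y-a)^+=y-\min(y,a)$ and $\E_nM_{n+1}=M_n$. Thus
\[
Y_n=\min(M_n,a)+(b-a)\sum_{i<n}u_i
\]
is a nonnegative computable supermartingale with $Y_n(W)\to\infty$. Since $Y_n\le a+n(b-a)$, its expectations are computable by (F1).
\end{proof}

\begin{lem}\label{lem:approx}
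If a Doob test diverges at a Schnorr random array or path $x$, then $x$ is not Doob random.
\end{lem}

\begin{proof}
Let $Y$ be the test. Consider the functions $G=\min(c,Q^+)$, where $c\in\N$ and $Q$ is a rational polynomial in finitely many coordinates visible at time $n$. These coordinates are the bits in $R_n$, or the values $W_q$ at rational times $q\le n$. Polynomials are dense in $L^1(\F_n)$, so the functions $G$ are dense in its nonnegative part. By (F1), we can compute
\[
\|Y_n-G\|_1=\E Y_n+\E G-2\,\E\min(Y_n,G).
\]
So a search finds such a function $G_n$ with $\|Y_n-G_n\|_1<2^{-n}$.

Put
\[
T_n=|Y_n-G_n|+(\E_nG_{n+1}-G_n)^+.
\]
By (F1), $T_n$ is a.e.\ computable and $\E T_n$ is computable, uniformly in $n$. Since $Y$ is a supermartingale, the second summand is almost surely at most $\E_n|G_{n+1}-Y_{n+1}|+|Y_n-G_n|$. Hence $\E T_n\le3\cdot2^{-n}$, and (F2) gives $\sum_nT_n(x)<\infty$.

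It follows that $X_n=1+G_n$ diverges at $x$ and satisfies the hypotheses of Lemma~\ref{lem:fair}. The resulting martingale $L$ is positive and diverges at $x$. It is computable by (F1), with a computable bound on each $L_n$. For arrays, this completes the proof.

For paths, extend $L$ by $L_t=\E_tL_n$, where $n$ is any integer with $n\ge t$. The tower property shows that this is independent of $n$ and defines a martingale. It is computable by (F1), because a name of $t$ lets us find an integer above $t$.
\end{proof}

\subsection{Passing between arrays and paths}

Wiener measure on $C[0,1]$ is computable and atomless, so there is an a.e.\ computable isomorphism $\widetilde B$ from fair-coin $2^\N$ to it \cite{HR,Rute}. As in \cite{KNR}, let $B(\omega)\in\Omega$ be the path obtained by concatenating the images under $\widetilde B$ of the rows of $\omega$. Then $B$ and $B^{-1}$ are a.e.\ computable and measure preserving, and they identify the $\sigma$-algebras $\F_n$ of the two spaces up to null sets.

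Such isomorphisms restrict to mutually inverse bijections between the Schnorr random points, and they preserve computable randomness \cite{Rute}. Thus a path $W$ is computably random exactly when $B^{-1}(W)$ is defined and computably random. By definition, $W$ is \emph{e.c.u.\ random} when $B^{-1}(W)$ is.

\begin{thm}\label{thm:pathchar}
Let $W$ be a Schnorr random path and let $\omega=B^{-1}(W)$. The following are equivalent.
\begin{enumerate}
\item $W$ is Doob random.
\item $\omega$ is Doob random.
\item For each computable $f$, the sequence $\omega_{B_f}$ is computably random uniformly relative to $\omega_{A_f}$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Leftrightarrow$ (2): By Lemmas~\ref{lem:integer} and~\ref{lem:approx}, a Schnorr random point of either space is Doob random exactly when no Doob test diverges at it. Composition with $B$ or $B^{-1}$ takes Doob tests to Doob tests.

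(2) $\Leftrightarrow$ (3): Apply Theorem~\ref{thm:char}.
\end{proof}

\begin{thm}\label{thm:pathcompare}
For paths, properties \textup{(1)--(4)} of Theorem~\ref{thm:compare} again satisfy $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$, and no implication reverses. Moreover, some Doob random path is not Schnorr random. Hence Doob randomness for paths is strictly weaker than computable randomness and incomparable with Schnorr randomness.
\end{thm}

\begin{proof}
Each of the four properties implies Schnorr randomness. So Theorem~\ref{thm:pathchar} transfers the implications and separations from Theorem~\ref{thm:compare}.

For a path $W$, let $\widehat W$ be the path that stays at $0$ until time $1$ and then follows $W$. It is not Schnorr random, since it lies in the null $\Pi^0_1$ set of paths that vanish at time $1$. We show that $\widehat W$ is Doob random for almost every $W$.

Let $M$ be a nonnegative computable martingale and let $s\le t$. By Fatou's lemma, $\E_sM_t$ is lower semicontinuous. It equals the continuous function $M_s$ almost everywhere, and hence on a dense set, because Wiener measure has full support. Therefore $\E_sM_t\le M_s$ at every point. Put $Y_t(W)=M_{1+t}(\widehat W)$. Then $Y_0$ is a finite constant and
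\[
\E_sY_t(W)=(\E_{1+s}M_{1+t})(\widehat W)\le Y_s(W).
\]
So $Y$ is a nonnegative continuous supermartingale. By Doob's convergence theorem \cite[Chapter II, \S2]{RY}, it converges almost surely. There are only countably many $M$, and the claim follows.
\end{proof}

\end{document}
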